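# The Adiabatic Gauge Potential Separates Quasi-Periodic from Hyperbolic Motion in FPUT Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karve, Rose and Campbell proposed that the time variance of the adiabatic gauge potential (AGP) stays bounded on regular trajectories and grows at least linearly on chaotic ones. Their derivation assumes the long-time form of a correlation function. We prove the separation from the equations of motion, for the perturbation that they used, in Fermi-Pasta-Ulam-Tsingou (FPUT) chains of any length and in every analytic potential well with a nondegenerate minimum. The AGP is bounded on every $C^1$ quasi-periodic trajectory, with no condition on the frequencies. Outside a countable set of energies, its variance grows at least linearly, in probability, on every ergodic component of the Liouville measure with nonzero transverse Lyapunov exponents. No mixing or decay of correlations is assumed. With two degrees of freedom, the same bound holds on every horseshoe. The proof identifies the AGP with the fluctuating part of the classical action and shows that a failure of diffusion at uncountably many energies would force a hyperbolic orbit to survive into the harmonic limit.

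## I. Introduction

The standard test for classical chaos is a positive Lyapunov exponent. Any other test should be compared with it, and the FPUT chain [1] is a demanding place to do so, because regular and irregular motion coexist there and correlations can persist for very long times.

One such test uses the AGP, which generates adiabatic deformations of a Hamiltonian. Its norm was introduced as a probe of quantum chaos by Pandey *et al.* [2] and extended to classical systems by Kim *et al.* [3]. Karve, Rose and Campbell [4] followed it along single trajectories, using an equation that goes back to Jarzynski [5]. They associated a bounded variance with integrability, linear growth with strong chaos, and faster growth with weak chaos. Later work extends the probe to general observables and relates it to weak mixing [6], connects it with the response to slow driving [7], and applies it to weak integrability breaking in lattices [8].

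The classification in Ref. [4] follows from assumed forms of an autocorrelation function and is supported by simulations. Those forms have not been derived for an FPUT chain. Nor can the classification hold for all systems and perturbations. As we show in Sec. IV, an integrable system can give linear growth, and a strongly nonlinear chain can have a bounded AGP on every trajectory.

In this work we prove that neither failure occurs when the perturbation is a change of the nonlinearity in an analytic well, apart from a countable set of energies. Quasi-periodic trajectories give a bounded AGP, and hyperbolic trajectories give at least diffusive growth. To our knowledge, this is the first proof of such a comparison between the AGP and the Lyapunov spectrum of the FPUT chain.

Several ideas come from earlier work. Periodic orbits as obstructions to bounded time integrals are due to Livšic [9]. Homoclinic actions were related to periodic orbit actions in Ref. [10] and used to recover multipliers of planar billiards in Refs. [11,12]. We need, and prove, a version in any dimension that allows resonances. We also rely on Pesin theory [13] and on symbolic models of hyperbolic flows [14–17].

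Section II states the result and Sec. III proves it. Section IV treats the FPUT and Toda chains, and Sec. V discusses the scope of the result. Two longer derivations are given in the appendices.

## II. Classical AGP and Dynamical Fidelity

Consider $N\ge2$ degrees of freedom with

$$H=K+U_\lambda(q),\qquad K=\tfrac12|p|^2,\qquad U_\lambda(q)=\lambda^{-2}U(\lambda q).\tag{1}$$

Here $U$ is real analytic, with a nondegenerate minimum $U(0)=0$, and $\lambda>0$ is the nonlinearity. Choose $E_*\in(0,\infty]$ such that the component $\Omega$ of $\{H<E_*\}$ containing the origin has no other equilibrium, and $\Omega\cap\{H\le E\}$ is compact for every $E<E_*$. Write $M_E=\Omega\cap\{H=E\}$, and let $\varphi_t$ be the flow.

We use the definitions of Ref. [4], with a bar for the infinite-time average along the trajectory of $z$:

$$\mathcal A(t)=\mathcal A(0)-\int_0^t\big(\partial_\lambda H-\overline{\partial_\lambda H}\big)\,dt',$$

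$$\sigma^2(T;z)=\frac1T\int_0^T\mathcal A^2dt-\Big(\frac1T\int_0^T\mathcal A\,dt\Big)^2,\qquad \chi(T)=\int\sigma^2(T;z)\,d\rho(z).$$

The quantity $\chi$ is the dynamical fidelity susceptibility of the ensemble $\rho$.

Equation (1) gives $\lambda\partial_\lambda H=q\cdot\nabla U_\lambda-2U_\lambda$. The virial identity $\frac{d}{dt}(q\cdot p)=2K-q\cdot\nabla U_\lambda$ turns this into $\lambda\partial_\lambda H=4K-2H-\frac d{dt}(q\cdot p)$. Therefore

$$\mathcal A(t)-\mathcal A(0)=\frac1\lambda\Big[\,q\cdot p\,\Big|_0^t-4\int_0^t(K-\overline K)\,dt'\Big].\tag{2}$$

Since $2K\,dt=p\cdot dq$, the AGP is a multiple of the fluctuating part of the abbreviated action, plus a bounded term.

Let $\mathcal H\subset\Omega$ be the set of *hyperbolic* points, at which all $2N-2$ Lyapunov exponents transverse to the flow in $M_E$ are nonzero. Up to a null set, $\mathcal H\cap M_E$ is a union of at most countably many ergodic components of positive Liouville measure [13]. We call their normalized measures *hyperbolic components*. A *horseshoe* is a transitive, locally maximal hyperbolic set other than a periodic orbit.

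**Theorem 1.** *There is a countable set $\mathcal E\subset(0,E_*)$ for which the following statements hold.*

*(a) At every energy, $\mathcal A$ is bounded on each trajectory of the form $z(t)=\iota(\omega t)$, where $\omega\in\mathbb R^k$ and $\iota:\mathbb T^k\to\Omega$ is $C^1$.*

*(b) If $E\notin\mathcal E$ and $\mu$ is a hyperbolic component in $M_E$, then there is a constant $C_\mu$ such that, for all $\varepsilon>0$,*

$$\limsup_{T\to\infty}\ \mu\{z:\sigma^2(T;z)\le\varepsilon T\}\le C_\mu\sqrt\varepsilon.\tag{3}$$

*(c) If $N=2$ and $E\notin\mathcal E$, then (3) also holds for the equilibrium measure of any Hölder potential on any horseshoe in $M_E$.*

**Corollary 2.** *Let $\rho$ be an absolutely continuous probability measure on $\Omega$, or on $M_E$ with $E\notin\mathcal E$. It need not be stationary. If $\rho(\mathcal H)>0$, then*

$$\liminf_{T\to\infty}\chi(T)/T>0 .$$

*Moreover, $\limsup_{T\to\infty}\sigma^2(T;z)/T>0$ for $\rho$-almost every $z\in\mathcal H$.*

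## III. Regular and Hyperbolic Motion

### A. Quasi-periodic trajectories

We first prove Theorem 1(a). By restricting $\iota$ to the closure of the line $\omega t$, we may assume that this line is dense in $\mathbb T^k$. Then $\varphi_t\circ\iota(\vartheta)=\iota(\vartheta+\omega t)$ for all $\vartheta$.

We use Herman's argument that such a torus is isotropic [18]. The continuous form $\iota^*(dp\wedge dq)$ is invariant under a dense set of translations, so its coefficients are constant. It is also the distributional differential of $\iota^*(p\cdot dq)$, so these coefficients have zero mean and must vanish. Hence $\iota^*(p\cdot dq)=I\cdot d\vartheta+dW$, with $I$ constant and $W\in C^1(\mathbb T^k)$. It follows that

$$\int_0^t2K\,dt'=(I\cdot\omega)\,t+W(\omega t)-W(0).\tag{4}$$

Thus $2\overline K=I\cdot\omega$, and the right side of Eq. (2) is bounded. ∎

No small denominators appear. On an isotropic invariant torus, the bound depends only on $\lambda$, $k$ and the $C^1$ norm of $\iota$.

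### B. AGP diffusion

For a sequence $x=(x_j)_{j\in\mathbb Z}$, let $x^{(j)}$ be its $j$th left shift. A function of $x$ is *Hölder* if it changes by at most $C\theta^k$, for some $\theta<1$, when the letters with $|j|\le k$ are held fixed.

A *Gibbs model* of an invariant probability measure $\mu$ on $M_E$ consists of a transitive Markov shift $\Sigma$ on a countable alphabet, an ergodic measure $\nu$ on $\Sigma$, and Hölder maps $r:\Sigma\to(0,\infty)$ and $\Pi:\Sigma\to M_E$, with three properties.

- **(G1)** The function $r$ is bounded away from $0$ and $\infty$, and $\Pi(x^{(1)})=\varphi_{r(x)}\Pi(x)$. The suspension of $\nu$ under the roof $r$ projects to $\mu$.
- **(G2)** At every $\Pi(x)$, the tangent space of $M_E$ modulo the flow direction is the sum of a subspace contracted exponentially in forward time and one contracted exponentially in backward time.
- **(G3)** Every nonempty cylinder has positive measure. The conditional probability of $x_0$ given $x_1,x_2,\dots$ is a positive function $g(x_0x_1\dots)$, and $\log g$ changes by at most $C\theta^k$ when its first $k\ge2$ letters are held fixed.

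The two subspaces in (G2) are isotropic. Each therefore has dimension $N-1$ and contains all vectors with the stated property.

Every hyperbolic component has a Gibbs model, by the following known results. The coding theorem for nonsingular smooth flows on closed manifolds [14,15] gives $\Sigma$, $r$ and $\Pi$, together with a splitting (G2) that is Hölder on $\Sigma$. The coding is finite-to-one on a set carrying all invariant probability measures. Hence $\mu$ has an ergodic lift, which lives on a transitive component, and projection preserves entropy.

Pesin's formula and Ruelle's inequality then make this lift an equilibrium measure for minus the logarithm of the unstable Jacobian, a bounded Hölder potential. Such measures satisfy (G3); see Ref. [17] and Sec. 3 of Ref. [16]. For equilibrium measures on horseshoes, the same construction is classical [19].

**Proposition 3.** *Suppose $\mu$ has a Gibbs model containing a periodic orbit on which $\overline K\ne\int K\,d\mu$. Then (3) holds.*

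The proof is in Appendix A. It remains to find such an orbit.

### C. Periodic orbits

Let $\gamma$ be a hyperbolic periodic orbit with period $P$, not necessarily minimal, and action $S=\oint p\cdot dq=2P\overline K$. Its *multipliers* are the eigenvalues of the linearized return map in $M_E$. The orbit belongs to an analytic family parametrized by $E$, along which $dS/dE=P$. Thus

$$\frac{d\log S}{dE}=\frac1{2\overline K}.\tag{5}$$

**Lemma 4.** *The multipliers of a family of hyperbolic periodic orbits in $\Omega$ cannot all be constant on an interval of energies.*

*Proof.* Suppose that they are, and continue the family downward over a maximal interval $(E_-,E_0]$. By analyticity the multipliers stay constant. By Eq. (5), $S\le S(E_0)$.

Assume first that $E_->0$. On the compact set $\Omega\cap\{E_-\le H\le E_0\}$, the function $\int_0^1K(\varphi_tz)\,dt$ is continuous and positive, because there are no equilibria. Hence $\overline K$ is bounded below and $P=S/2\overline K$ is bounded above.

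Along a sequence $E\downarrow E_-$, the orbits therefore converge to a periodic orbit with the same multipliers. Its period is nonzero, since its linearization is not the identity. The implicit function theorem continues the family past $E_-$, which contradicts maximality. So $E_-=0$.

As $E\to0$, the virial identity gives $2\overline K=E+O(E^{3/2})$. Equation (5) becomes $d\log S/dE=1/E+O(E^{-1/2})$. Thus $S/E$ has a finite positive limit $P_0$, and $P\to P_0$.

The orbit shrinks to the origin. Its linearization over one period tends to the flow of the harmonic approximation over time $P_0$, all of whose eigenvalues have modulus one. This contradicts the constancy of the hyperbolic multipliers. ∎

Next we relate multipliers to actions. Take a small analytic section through a point of $\gamma$. Let $W^s$ and $W^u$ be the local stable and unstable manifolds of the return map. An *excursion* is a segment of a transverse homoclinic orbit, running from an *exit point* in $W^u$ to an *entry point* in $W^s$.

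Given excursions $e_1,e_2$ and large $n,m$, shadowing gives a unique periodic orbit $\gamma_{n,m}$ that follows $e_1$, makes $n$ turns near $\gamma$, follows $e_2$, and makes $m$ more turns. Put

$$a_n=\lim_{m\to\infty}\big[S(\gamma_{n,m})-(n+m)S(\gamma)\big].\tag{6}$$

We say that a sequence has an *expansion* if, for every $\delta>0$, it equals a finite sum $\sum_\zeta\zeta^np_\zeta(n)$ up to $O(\delta^n)$, where the $p_\zeta$ are polynomials. The polynomials are unique, because a nonzero sum of this kind with all $|\zeta|>\delta$ is not $O(\delta^n)$. The countably many $\zeta$ with $p_\zeta\neq0$ are the *bases* of the sequence.

Call $(\gamma,e_1,e_2)$ *complete* if every multiplier of modulus less than one is a product of bases of $a_n$. This property does not depend on the section or on where the excursions are cut.

**Lemma 5.** *The limit (6) exists for large $n$ and has an expansion. There is an analytic function $\xi\not\equiv0$ on a ball about the fixed point in $W^s$ with the following property. If $\xi\neq0$ at the entry point of $e_1$, then there is an analytic function $\eta\not\equiv0$ on a ball about the fixed point in $W^u$ such that $(\gamma,e_1,e_2)$ is complete whenever $\eta\ne0$ at the exit point of $e_2$. Both functions may be complex valued, and both vanish at the fixed point.*

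The proof is in Appendix B. We now define $\mathcal E$ as the set of energies at which some complete triple satisfies

$$\overline K(\gamma_{n,m})=\overline K(\gamma)\quad\text{for all large }n,m.\tag{7}$$

**Proposition 6.** *The set $\mathcal E$ is countable.*

*Proof.* The hyperbolic periodic points, with their periods, form a second countable manifold. They are therefore covered by countably many analytic families, with sections and local manifolds that depend analytically on $E$. Within each family, excursions are nondegenerate solutions of finite-dimensional analytic equations, so they lie on countably many arcs parametrized by $E$.

Hence all triples lie in countably many analytic families. We may take the energy interval of each family so short that the orbits $\gamma_{n,m}$ persist on it for all large $n,m$. This is structural stability of the hyperbolic set formed by $\gamma$ and the two homoclinic orbits.

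Suppose $\mathcal E$ is uncountable. Then one family is complete and satisfies (7) at uncountably many energies, with a common threshold for $n,m$. By analyticity, (7) holds on its whole interval. Equation (5) shows that each ratio $S(\gamma_{n,m})/S(\gamma)$ is independent of $E$. So is the sequence $a_n/S(\gamma)$, and so is its set of bases.

At each of the uncountably many energies above, the multipliers are products of these fixed bases or inverses of such products. Their characteristic polynomial thus takes only countably many values at those energies. It takes one value uncountably often and is analytic in $E$, so it is constant. This contradicts Lemma 4. ∎

### D. Hyperbolic trajectories

*Proof of Theorem 1(b).* Take a Gibbs model of $\mu$ and a periodic sequence $w^\infty$ in it. By (G2), this sequence projects to a hyperbolic periodic orbit $\gamma$. Sequences of the form $w^\infty c\,w^\infty$ project to $\gamma$ or to transverse homoclinic orbits. We call the resulting excursions *coded*.

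We claim that $\xi$ is nonzero at some coded entry point. Suppose not. Fix a large $k$, and consider the sequences that agree with $w^\infty$ for $j\ge-k$. After a short displacement along the flow to the section, they project into $W^s$, close to the fixed point. Homoclinic sequences are dense among them, so they all project into $\{\xi=0\}$. This set has zero volume in $W^s$.

Now let $y$ be any sequence that agrees with $w^\infty$ for $-k\le j\le0$. Joining the past of $y$ to the future of $w^\infty$ gives one of the sequences just considered. Hence, for almost every such $y$, the weak unstable manifold of $\Pi(y)$ meets $W^s$ at a point of $\{\xi=0\}$. The intersection is transverse by (G2).

These $y$ form a cylinder of positive measure, so their trajectories fill a set of positive Liouville measure. But Pesin's absolute continuity theorem [13] says that the regular hyperbolic points whose weak unstable manifolds cross a given smooth disc transversally in a null subset of that disc have zero measure. This contradiction proves the claim.

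Choose a coded $e_1$ with $\xi\ne0$ at its entry point. The same argument in reversed time gives a coded $e_2$ with $\eta\ne0$ at its exit point. By Lemma 5, the triple is complete.

If $c_1,c_2$ are the words of these excursions, then the periodic word $c_1w^nc_2w^m$ projects to $\gamma_{n,m}$ for large $n,m$, up to fixed shifts of the indices. This follows from the Hölder continuity of $\Pi$ and the uniqueness of shadowing.

Since $E\notin\mathcal E$, one of these orbits has $\overline K(\gamma_{n,m})\ne\overline K(\gamma)$. At least one of the two values differs from $\int K\,d\mu$, and Proposition 3 applies. ∎

*Proof of Theorem 1(c).* Only the choice of excursions changes. A horseshoe has a coded homoclinic orbit other than $\gamma$, whose entry and exit points accumulate at the fixed point. For $N=2$, the functions $\xi$ and $\eta$ depend on one variable and have isolated zeros. So we can avoid their zeros, and the rest of the proof is the same. ∎

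*Proof of Corollary 2.* Disintegrate $\rho$ over energies and then over hyperbolic components. On each component, (3) and absolute continuity apply. Fatou's lemma and dominated convergence give

$$\lim_{\varepsilon\to0}\ \limsup_{T\to\infty}\ \rho\big(\mathcal H\cap\{\sigma^2(T)\le\varepsilon T\}\big)=0.$$

For small $\varepsilon$ and all large $T$, we obtain $\chi(T)\ge\frac12\varepsilon T\rho(\mathcal H)$. A point with $\sigma^2(T)/T\to0$ eventually lies in $\{\sigma^2(T)\le\varepsilon T\}$ for every $\varepsilon$. By Fatou's lemma, such points form a null subset of $\mathcal H$. ∎

## IV. Application to FPUT Systems

The chains of Ref. [4] have fixed ends and potential energy $\sum_{n=0}^NV(q_{n+1}-q_n)$. All three have the form (1), and $\partial_\lambda H$ is the perturbation used there, up to a constant factor. Rescaling $z\to\lambda z$ shows that the exceptional energies correspond to a countable set of values of $E\lambda^2$ for each $N$.

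### A. α-FPUT and Toda systems

For $V(x)=x^2/2+\alpha x^3/3$, take $\lambda=\alpha>0$. On $\alpha x\ge-1$ we have $V\ge x^2/6$, and $V(-1/\alpha)=1/6\alpha^2$. Below this energy, every bond in $\Omega$ therefore satisfies $\alpha x>-1$, where $V'(x)$ has the sign of $x$. At an equilibrium all bond forces are equal and the stretches sum to zero, so all stretches vanish.

Theorem 1 thus applies for $E\alpha^2<1/6$. The case $N=2$ is the Hénon-Heiles system, for which part (c) covers every horseshoe at all but countably many energies in this range.

The Toda chain with fixed ends has global analytic Birkhoff coordinates [20]. Its trajectories lie on isotropic tori whose parametrizations have uniformly bounded $C^1$ norm at bounded energy. By Eq. (4), $\sup_T\chi(T)<\infty$ for every ensemble of bounded energy, resonant tori included.

This uniform bound depends on the choice of perturbation. Take a free rotor $\dot\vartheta=I$ with the perturbation $\cos\vartheta$, a uniform initial angle, and a bounded continuous density $\rho_0(I)$. Direct integration gives

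$$\chi(T)=\int\frac{\rho_0(I)}{2I^2}\Big(1-\operatorname{sinc}^2\frac{IT}2\Big)dI=\frac\pi6\rho_0(0)\,T+o(T).$$

For a general perturbation, a resonance can therefore imitate strong chaos in an integrable system.

### B. β-FPUT

For $V(x)=x^2/2+\beta x^4/4$ with $\beta>0$, take $\lambda=\sqrt\beta$. The potential is strictly convex and confining, so $E_*=\infty$. Theorem 1 holds for every $N\ge2$, and the lower bound holds for all but countably many values of $E\beta$.

The harmonic term is essential to the argument. For the purely quartic chain $V=\beta x^4/4$, the virial identity gives

$$\beta\,\partial_\beta H=\tfrac13H-\tfrac16\tfrac d{dt}(q\cdot p).$$

The AGP is then bounded on every trajectory, whatever its Lyapunov exponents. In that chain, scaling makes the multipliers independent of energy. Lemma 4 excludes this in a nondegenerate well.

## V. Conclusions

For a change of nonlinearity in an analytic well, the AGP is bounded on quasi-periodic trajectories. On hyperbolic components it spreads at least diffusively, except at countably many energies. Subdiffusive growth is thereby excluded on those components, however slowly their correlations decay. Conversely, if $\liminf\chi(T)/T=0$ for an ensemble as in Corollary 2, then that ensemble gives zero weight to hyperbolic motion. For $N=2$, this means that almost all of its trajectories have zero Lyapunov exponents.

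The result has definite limits. We have not proved that the hyperbolic set of an FPUT chain has positive volume, which is a well-known open problem. For $N\ge3$, we do not cover trajectories with both positive and vanishing transverse exponents. The lower bound does not distinguish linear from faster growth, and its constants give no onset time and are not uniform in $N$. Finally, Corollary 2 applies to any absolutely continuous smearing of the single-mode initial conditions of Ref. [4], but not to that one-dimensional ensemble itself.

## Appendix A: Lower Bound on AGP Diffusion

We prove Proposition 3. The method is an integration by parts in the spirit of Stein [21], based on the quasi-invariance of Gibbs measures under local changes of a sequence [22].

**1. Reduction to a weighted sum.** Let $\psi(s)=\sin2\pi s$ on $[0,1]$ and $\psi=0$ elsewhere. Put $Z_T=\int\psi(t/T)K(t)\,dt$. Project $\mathcal A$ onto the unit vector $\sqrt2\cos(2\pi t/T)$ in $L^2([0,T],dt/T)$, which is orthogonal to constants. Equation (2) and an integration by parts give

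$$\sigma(T)\ge\frac{2\sqrt2}{\pi\lambda}|Z_T|-C.\tag{A1}$$

A trajectory of the suspension crosses the base $\Sigma$ at times $t_j$ and points $y^j$. For a bounded Hölder function $G$, define

$$W_G=\sum_j\psi(t_j/T)\,G(y^j).$$

Let $F(x)=\int_0^{r(x)}\big[K(\varphi_t\Pi x)-\int K\,d\mu\big]dt$. This function is bounded and Hölder, and $\int F\,d\nu=0$. Since $\psi$ is Lipschitz and has zero integral, $Z_T=W_F+O(1)$. It therefore suffices to prove

$$\limsup_{T\to\infty}\mathbb P\big(|W_F|\le\varepsilon\sqrt T\big)\le C\varepsilon,\tag{A2}$$

where $\mathbb P$ is the suspension measure.

Let $[t,x]$ denote the trajectory that crosses the base at $x$ at time $t$, and let $\bar r=\int r\,d\nu$. Stationarity gives Campbell's formula: for bounded $\Psi$,

$$\mathbb E[W_G\Psi]=\frac1{\bar r}\int_0^T\psi(t/T)\int G(x)\,\Psi([t,x])\,d\nu(x)\,dt.\tag{A3}$$

The same formula holds with $\psi^2$ in place of $\psi$.

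**2. Deleting loops.** By hypothesis, there is a periodic word $w$ such that the sum $F_w$ of $F$ over one period is nonzero. Let $a$ be its first letter, and let $\ell$ be the length of $w^n$. Define

$$D=\{x:x_0\dots x_\ell=w^na\},\qquad [a]=\{x:x_0=a\}.$$

Deleting $x_0\dots x_{\ell-1}$ gives a bijection $\tau:D\to[a]$. Write $y^+=y_0y_1\dots$. Comparing the conditional probabilities of finite pasts shows that $\tau_*(\nu|_D)=J\nu$ on $[a]$, where

$$J(y)=g_\ell(w^ny^+)\prod_{i\ge1}\frac{g(y_{-i}\dots y_{-1}w^ny^+)}{g(y_{-i}\dots y_{-1}y^+)}.$$

Here $g_\ell$ is the product of $g$ over the first $\ell$ shifts. The two arguments in the $i$th factor share their first $i+1$ letters. By (G3), the product converges exponentially, and $J$ is bounded and Hölder.

The function $Y=1_D-J1_{[a]}$ is thus bounded and Hölder, and for bounded $G$,

$$\int YG\,d\nu=\int_D(G-G\circ\tau)\,d\nu.\tag{A4}$$

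**3. The effect of a deletion.** For $x\in D$, match $(\tau x)^{(j)}$ with $x^{(j)}$ when $j<0$, and with $x^{(j+\ell)}$ when $j\ge0$. Matched values of a Hölder function differ by $O(\theta^{|j|})$. Matched crossing times differ by $d_\pm(x)+O(\theta^{|j|})$, with one bounded offset $d_\pm$ for each side.

Define the absolutely convergent sum

$$\Delta_G(x)=\sum_{j=0}^{\ell-1}G(x^{(j)})+\sum_{\text{matched pairs}}\big[G(\text{point of }x)-G(\text{point of }\tau x)\big].$$

Then

$$W_G([t,x])-W_G([t,\tau x])=\psi(t/T)\,\Delta_G(x)+R_G+O(1/T),\tag{A5}$$

where $R_G$ collects the changes in the weights $\psi$ caused by the time offsets. It has $O(T)$ nonzero terms of size $O(1/T)$. So the left side of (A5) is bounded uniformly in $T$, $t$ and $x$.

Up to $O(1/T)$, each side contributes to $R_G$ a bounded multiple of $T^{-1}\sum_j\psi'(t_j/T)G(x^{(j)})$, summed over that side. The function $\psi'$ has bounded variation. If $\int G\,d\nu=0$, summation by parts and the ergodic theorem show that $R_G\to0$ for almost every $x$, uniformly in $t\in[0,T]$.

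Finally, $\Delta_F=nF_w+O(1)$ on $D$, with an error independent of $n$. Fix $n$ so large that

$$c=\frac1{2\bar r}\int_D\Delta_F\,d\nu\ne0.$$

**4. Integration by parts.** Apply (A3) and (A4) with $G=Y$ and $\Psi=W_Y$. The uniform bound in (A5) gives $\mathbb E[W_Y^2]\le CT$.

Next put $X=W_F/\sqrt T$ and $h(s)=\varepsilon\arctan(s/\varepsilon)$, and take $\Psi=h(X)$. Taylor's formula, (A5), and a second use of Campbell's formula give

$$\frac{\mathbb E[W_Yh(X)]}{\sqrt T}=\mathbb E\Big[h'(X)\,\frac1T\sum_j\psi(t_j/T)^2(1_D\Delta_F)(y^j)\Big]+o(1).$$

By the ergodic theorem, the weighted average on the right tends boundedly to $c$. By the Cauchy-Schwarz inequality, the left side has modulus at most $C\sup|h|\le C'\varepsilon$. Hence $\limsup\mathbb E[h'(X)]\le C'\varepsilon/|c|$.

Since $h'>0$ everywhere and $h'\ge1/2$ on $[-\varepsilon,\varepsilon]$, this proves (A2). Together with (A1), it gives (3). ∎

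## Appendix B: Homoclinic Actions and Multipliers

We prove Lemma 5. Let $\Gamma$ be the set of all nonempty products of multipliers of modulus less than one. Call $\zeta\in\Gamma$ *primitive* if it is not a product of two elements of $\Gamma$. Primitive elements are multipliers, and every element of $\Gamma$ is a product of primitive ones. Fix $\theta<1$ larger than every modulus in $\Gamma$.

**1. Coordinates and actions.** The manifolds $W^s$ and $W^u$ are analytic, Lagrangian and transverse. Choose analytic canonical coordinates $(s,u)$ on the section with $W^s=\{u=0\}$ and $W^u=\{s=0\}$. On the section, $p\cdot dq=s\cdot du+db$ for some function $b$.

For an orbit segment from $z$ to $z'$ in the section, put $R=\int p\cdot dq-b(z')+b(z)$. This quantity is additive and equals the action on closed orbits. Along a family of segments at fixed energy,

$$dR=s'\cdot du'-s\cdot du.\tag{B1}$$

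For one turn of the return map $f$, write $R=S(\gamma)+\varrho(s,u)$. By (B1), $\varrho$ vanishes on both $W^s$ and $W^u$, so $|\varrho|\le C|s||u|$.

Regard $Q=\varrho+s\cdot u$ as a function of $(s,u')$. Then $u=\partial_sQ$ and $s'=\partial_{u'}Q$, and $Q(0,u')=Q(s,0)=0$. The map $\kappa(u')=\partial_sQ(0,u')$ is the inverse of $f$ on $W^u$. Since $f$ is symplectic, the eigenvalues of $D\kappa(0)$ are the multipliers of modulus less than one.

**2. The graph transform.** Choose a small complex ball $B$, in an adapted norm, such that $\kappa(B)$ is relatively compact in $B$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $B$ that vanish at $0$.

For small $v\in\mathcal B$, the map $f$ carries the graph $s=\nabla v(u)$ to the graph of $\nabla(\mathcal Tv)$, where

$$(\mathcal Tv)(u')=v(u)-s\cdot u+Q(s,u'),\qquad s=\nabla v(u),\quad u=\partial_sQ(s,u').$$

Cauchy's estimates and the implicit function theorem show that $\mathcal T$ is holomorphic near $0\in\mathcal B$, with

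$$\mathcal Tv=Lv+O(\|v\|^2),\qquad Lv=v\circ\kappa.$$

The operator $L$ is compact by Montel's theorem. Its nonzero eigenvalues lie in $\Gamma$, as one sees from the lowest homogeneous term of an eigenfunction.

**3. Expansion of the iterates.** We show that, for small $v_0$, the sequence $v_n=\mathcal T^nv_0$ has an expansion in $\mathcal B$ with bases in $\Gamma$. Initially we know that $v_n=O(\theta^n)$.

Suppose that $v_n$ equals a finite exponential sum with bases in $\Gamma$, up to $O(\delta^n)$, where $\delta\le\theta$. Taylor expansion of the nonlinear part of $\mathcal T$ shows that $v_{n+1}-Lv_n$ equals another such sum, up to $O((\theta\delta)^n)$.

A forcing term $\zeta^np(n)$ has a particular solution of the same form. Indeed, $L-\zeta$ is nilpotent on a finite-dimensional invariant subspace and invertible on an invariant complement. Subtracting these particular solutions leaves a sequence $y_n$ with $y_{n+1}-Ly_n=O((\theta\delta)^n)$.

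Choose $\delta'\in(\theta\delta,\sqrt\theta\,\delta)$ such that the circle $|\zeta|=\delta'$ misses the spectrum of $L$. On the spectral subspace inside the circle, summing the recursion forward gives $y_n=O(\delta'^n)$. On the finite-dimensional subspace outside it, summing from infinity gives $y_n=L^ny_*+O(\delta'^n)$. The term $L^ny_*$ is an exponential sum with bases in $\Gamma$.

We have improved $\delta$ by at least the factor $\sqrt\theta$, and iteration proves the claim. Write $V_\zeta(n)$ for the $\mathcal B$-valued polynomial multiplying $\zeta^n$ in $v_n$.

**4. The action of two excursions.** Near the entry point $(s_1,0)$ of $e_1$, the unstable manifold of $\gamma$ is a Lagrangian graph $s=\nabla v_0(u)$ with $v_0(0)=0$. By the inclination lemma for the complexified map, we may add finitely many turns to $e_1$ so that $v_0$ is small in $\mathcal B$.

Let $R_i$ be the value of $R$ on $e_i$. By (B1), the segment that starts on $W^u$, follows $e_1$, makes $n$ turns and ends at $(\nabla v_n(u),u)$ has

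$$R=R_1+nS(\gamma)+v_n(u).$$

Also, $(\nabla v_n(0),0)=f^n(s_1,0)$.

Near the exit point $(0,u_2)$ of $e_2$, with $u_2\in B$, the stable manifold of $\gamma$ is an analytic graph $u=\beta_2(s)$. By (B1), the segment from $(s,\beta_2(s))$ along $e_2$ to $W^s$ has $R=R_2+O(|s|^2)$, analytically in $s$.

The two segments join where $s=\nabla v_n(\beta_2(s))$. The solution is holomorphic in $v_n$ and of size $O(\|v_n\|)$.

As $m\to\infty$, the orbit $\gamma_{n,m}$ converges to this double homoclinic orbit. Its last $m$ turns contribute $mS(\gamma)+o(1)$, because $|s||u|$ is exponentially small in $m$ throughout that passage. Therefore

$$a_n=R_1+R_2+\Phi(v_n),\qquad \Phi(v)=v(u_2)+O(\|v\|^2),$$

with $\Phi$ holomorphic. By step 3, $a_n$ has an expansion. Terms of degree two or more in $v_n$ cannot produce a primitive base. So for primitive $\zeta$, the polynomial multiplying $\zeta^n$ in $a_n$ is $V_\zeta(n)(u_2)$.

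**5. Every primitive base occurs.** Let $f_s=f|_{W^s}$. For primitive $\zeta$, there is a holomorphic function $\xi_\zeta$ near $0$ with

$$\xi_\zeta\circ f_s=\zeta\,\xi_\zeta,\qquad \xi_\zeta(0)=0,\qquad d\xi_\zeta(0)\ne0.$$

To construct it, start with a left eigenvector of $Df_s(0)$. The equation can be solved at each higher degree, because $\zeta$ is not a product of two or more of the contracting multipliers. If $\xi^0$ solves it through a degree $k$ with $\theta^k<|\zeta|$, then $\zeta^{-j}\xi^0\circ f_s^j$ converges to $\xi_\zeta$.

Let $\xi$ be the product of the finitely many functions $\xi_\zeta$, and suppose $\xi(s_1)\ne0$. Adding turns to $e_1$ preserves this condition. Compare the coefficients of $\zeta^n$ in the identity

$$\xi_\zeta(\nabla v_n(0))=\zeta^n\xi_\zeta(s_1).$$

Since $\zeta$ is primitive, only the linear part of $\xi_\zeta$ contributes on the left. Hence $V_\zeta\ne0$.

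For each primitive $\zeta$, choose a nonzero coefficient of the polynomial $V_\zeta$, and let $\eta\in\mathcal B$ be the product of these functions. Then $\eta\not\equiv0$. If $\eta(u_2)\neq0$, step 4 shows that every primitive $\zeta$ is a base of $a_n$, so the triple is complete. ∎

## References

[1] E. Fermi, J. Pasta and S. Ulam, with M. Tsingou, Los Alamos report LA-1940 (1955).

[2] M. Pandey, P. W. Claeys, D. K. Campbell, A. Polkovnikov and D. Sels, Phys. Rev. X **10**, 041017 (2020).

[3] H. Kim, C. Lim, K. Matirko, A. Polkovnikov and M. O. Flynn, J. Phys. A **59**, 075702 (2026).

[4] N. Karve, N. Rose and D. Campbell, *Adiabatic gauge potential as a tool for detecting chaos in classical systems*, arXiv:2502.12046.

[5] C. Jarzynski, Phys. Rev. Lett. **74**, 1732 (1995).

[6] N. Karve, N. Rose and D. Campbell, *Diffusion as a signature of chaos*, arXiv:2507.18617.

[7] N. Karve, N. Rose, D. Campbell and A. Polkovnikov, arXiv:2606.23810 and arXiv:2609.35687.

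[8] S. Vanovac, C. McCarthy, F. M. Surace and O. I. Motrunich, arXiv:2603.11712.

[9] A. N. Livšic, Math. USSR Izv. **6**, 1278 (1972).

[10] J. Li and S. Tomsovic, arXiv:1712.05568.

[11] G. Huang, V. Kaloshin and A. Sorrentino, arXiv:1603.08838.

[12] P. Bálint, J. De Simoi, V. Kaloshin and M. Leguil, arXiv:1809.08947.

[13] L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).

[14] E. Araujo, Y. Lima and M. Poletti, *Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension*, arXiv:2010.11808.

[15] Y. Lima, J. C. Mongez and J. P. Nascimento, *Symbolic dynamics for non-uniformly hyperbolic flows in high dimension*, arXiv:2509.09050.

[16] F. Ledrappier, Y. Lima and O. Sarig, *Ergodic properties of equilibrium measures for smooth three dimensional flows*, arXiv:1504.00048. Section 3 concerns abstract Markov flows and does not depend on the dimension.

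[17] J. Buzzi and O. Sarig, Ergodic Theory Dynam. Systems **23**, 1383 (2003).

[18] M. R. Herman, Publ. Math. IHÉS **70**, 47 (1989).

[19] R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975).

[20] A. Henrici, arXiv:1312.5612, Sec. 5.

[21] C. Stein, in *Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 2, p. 583 (1972).

[22] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978).
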